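\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Forb}{Forb}

\begin{document}

\title{Exact big Ramsey degrees in inverse limits of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the big Ramsey degrees, under finite Baire-measurable colorings, of the universal inverse limit structure of every hereditary class of finite ordered binary structures. No amalgamation or Ramsey property is assumed. Dobrinen and Wang had proved finiteness for Ramsey Fra\"{\i}ss\'e classes and found exact values for three families. We then pass to higher arity. We find the exact degrees for ordered $k$-uniform hypergraphs, with or without a forbidden clique when $k\ge4$. We prove finiteness for all classes defined by $4$-irreducible forbidden structures, and for ternary classes defined by finitely many $3$-irreducible ones, such as tetrahedron-free hypergraphs. Two finitely constrained Ramsey classes show that the theorem of Dobrinen and Wang does not extend to all arities.
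\end{abstract}

\maketitle

\section{Introduction}

For structures $A,B,C$, the notation $C\to(B)^A_{r,t}$ means that every $r$-coloring of the copies of $A$ in $C$ takes at most $t$ values on some copy of $B$. The \emph{small Ramsey degree} $t_\K(A)$ of $A$ in a class $\K$ is the least $t$ such that all $B\in\K$ and $r$ admit such a $C\in\K$. A \emph{Ramsey class} is one in which these degrees equal $1$. Taking for $B$ and $C$ one infinite structure leads to \emph{big Ramsey degrees}.

Among countable structures, exact big Ramsey degrees were found for the rationals by Devlin \cite{Dev} and for the Rado graph by Laflamme, Sauer and Vuksanovic \cite{LSV}. In higher arity, finiteness holds for unrestricted structures \cite{BCHKV,BCR}, while Hu \cite{Hu} recently gave a finitely constrained ternary free amalgamation class for which it fails.

The theory on perfect sets begins with the theorem of Blass \cite{Bl}: a finite continuous coloring of the $n$-element subsets of a perfect set of reals takes at most $(n-1)!$ values on some perfect subset. (See \cite{Mas} for a recent approach to finiteness on the Cantor set.) Huber, Geschke and Kojman \cite{HGK} proved finiteness for universal inverse limits of finite ordered graphs, and Zheng \cite{Zh} recast their proof in terms of topological Ramsey spaces. The most general result on such limits known to us is the following.

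\begin{theorem}[Dobrinen--Wang \cite{DW}]\label{thm.DW}
The universal inverse limit structures of a Ramsey Fra\"{\i}ss\'e class of finite ordered structures, in a finite binary signature, have finite big Ramsey degrees under finite Baire-measurable colorings.
\end{theorem}

They also computed the degrees for free amalgamation classes, tournaments, and partial orders with a linear extension, and left the other Ramsey classes open. We settle the binary case for all classes, and then study how far Theorem \ref{thm.DW} extends in higher arity.

We use the following conventions. A signature is a countable set of relation symbols of arity at least two. A \emph{structure} is a linearly ordered set on which each symbol of arity $k$ is interpreted by a family of $k$-element sets, called \emph{edges}. In a finite structure only finitely many of these families are nonempty. Because of the order, any relation on $k$-tuples of distinct points is coded by $k!$ such families. Embeddings preserve the order, edges and non-edges. Classes of finite structures are hereditary and contain a two-element structure.

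\begin{definition}
A weakly increasing map $p:B\to V$ is \emph{modular} if it is an embedding on every set on which it is injective. Such sets are called \emph{transversal}. We do not require $p$ to be onto.

A \emph{$\K$-limit} $G$ is the inverse limit of surjective modular maps $G(n+1)\to G(n)$, where $G(n)\in\K$ and $|G(0)|=1$. Write $x\res n$ for the projection of $x$ to $G(n)$. The fibers of this projection are the \emph{cells} of level $n$. A finite set is \emph{separated} at level $n$ if the projection is injective on it, and then it inherits its order and edges from $G(n)$.

We call $G$ \emph{universal} if, for every modular $p:B\to G(n)$ with $B\in\K$, there is an embedding $e:B\to G$ with $e(b)\res n=p(b)$ for all $b$.

A \emph{closed copy} of $G$ is the image of a continuous embedding. The \emph{big Ramsey degree} $T(H,G)$ is the least $t\le\infty$ such that every finite Baire-measurable coloring of the copies of $H$ in $G$ takes at most $t$ values on some closed copy of $G$ in $G$.
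\end{definition}

\begin{definition}
A \emph{type} of a finite structure $H$ is a sequence
\[
\tau:\quad H=H_m\to H_{m-1}\to\dots\to H_0,\qquad |H_0|=1,
\]
of surjective, non-injective modular maps, regarded as a chain of partitions of $H$. The type of a copy of $H$ in a limit is given by its projections to the levels. A type is \emph{skew} if each map $H_j\to H_{j-1}$ has just one fiber with more than one point. That fiber is denoted $A_j(\tau)$.
\end{definition}

\begin{definition}
Let the signature be binary. A finite structure with at least two points is \emph{prime} if every modular map on it is constant or injective. Let $\K^*$ be the class of finite structures all of whose prime substructures are in $\K$.

For $|A|\ge2$, let $d_\K(A)\in\{0,1,\dots,\infty\}$ be the least $d$ with the following property. For all primes $P_1,\dots,P_q\in\K$ and all $r$ there are primes $Q_1,\dots,Q_s\in\K$ such that, for every $r$-coloring of the copies of $A$ in the $Q_j$, each $P_i$ can be embedded in some $Q_j$ so that the images together contain copies of $A$ of at most $d$ colors.
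\end{definition}

Thus $d_\K(A)=0$ exactly when $A$ embeds in no prime of $\K$. The structure $F_{\max}$ of \cite{DW} is built by placing larger and larger members of $\K$ at the nodes of a tree. In our terms it is a universal $\K^*$-limit (see Lemma \ref{lem.prime}). It need not be a $\K$-limit: for triangle-free graphs it contains triangles.

\begin{theorem}\label{thm.A}
Let $\K$ be any hereditary class of finite ordered binary structures. Universal $\K^*$-limits exist, and for each such limit $G$ and each $H\in\K^*$,
\[
T(H,G)=\sum_{\tau}\ \prod_j d_\K(A_j(\tau)),
\]
where $\tau$ ranges over the skew types of $H$ and $0\cdot\infty=0$.
\end{theorem}

In particular, all degrees are finite if and only if all $d_\K(A)$ are finite. For a Ramsey Fra\"{\i}ss\'e class, $T(H,G)$ is the number of skew types whose fibers embed in primes of $\K$ (Corollary \ref{cor.Ramsey}). This answers the question left open in \cite{DW}.

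In higher arity, call $F$ \emph{$j$-irreducible} if $|F|\ge j$ and any $j$ points of $F$ lie in a common edge (compare \cite{CDP}). Let $\Forb(\F)$ be the class of finite structures into which no member of $\F$ embeds. If the members of $\F$ are $2$-irreducible, this is a Fra\"{\i}ss\'e class, and it is Ramsey by the Ne\v{s}et\v{r}il--R\"odl theorem.

\begin{theorem}\label{thm.B}
In each of the following cases $\K=\Forb(\F)$ has universal limits. Let $G$ be one of them and let $H\in\K$.
\begin{enumerate}
\item If all members of $\F$ are $4$-irreducible, then $T(H,G)$ is at most the number of types of $H$. Equality holds if, for some $k\ge3$, there is a symbol of arity $k$ and all members of $\F$ have more than $k$ points.
\item If all arities are at most $3$ and $\F$ is a finite family of $3$-irreducible structures, then $T(H,G)$ is finite.
\end{enumerate}
\end{theorem}

Part (1) gives exact degrees for all ordered $k$-uniform hypergraphs ($k\ge3$) and for those omitting a clique on $n>k\ge4$ points. Part (2) covers the forbidden cliques for $k=3$. One would like Theorem \ref{thm.DW} to hold for Ramsey classes of every arity. This is false, and neither irreducibility hypothesis above can be lowered.

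\begin{theorem}\label{thm.C}
There are finite families $\F_1,\F_2$, in finite signatures, as follows.
\begin{enumerate}
\item $\F_1$ consists of $3$-irreducible structures with arities at most $4$. The class $\Forb(\F_1)$ has universal limits, and a six-point structure has infinite big Ramsey degree in each of them.
\item $\F_2$ consists of $2$-irreducible structures with arities at most $3$. There is a $\Forb(\F_2)$-limit $X$ such that a two-point structure has infinite big Ramsey degree in every $\Forb(\F_2)$-limit containing a closed copy of $X$.
\end{enumerate}
\end{theorem}

The earlier proofs rest on the Halpern--L\"auchli theorem. We instead derive all upper bounds from one partition theorem, proved by the Galvin--Glazer method of idempotent ultrafilters (see \cite{Tod}). Primes come from Gallai's modular decomposition \cite{Gal}, and their use for lower bounds develops the structures with one splitting node in \cite[Section 6]{DW}. The labels used for Theorem \ref{thm.B}(2) are related to the expansions by pieces in \cite{HN} and to the ages tracked in \cite{Zu}. Cycle lengths, which we use for Theorem \ref{thm.C}(1), also drive Hu's countable example \cite{Hu}.

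\section{Inverse limits and prime structures}

Restrictions and compositions of modular maps are modular. A \emph{prime step} is a surjective modular map with exactly one nontrivial fiber, this fiber being prime. A subset of a limit \emph{splits at once} if it is separated at the first level at which it does not lie in one cell.

\begin{lemma}\label{lem.prime}
Let the signature be binary.
\begin{enumerate}
\item If $B\to V$ is modular, and $V$ and all fibers are in $\K^*$, then $B\in\K^*$.
\item Every surjective, non-injective modular map between finite structures is a composition of prime steps.
\item Every prime substructure of a limit splits at once.
\item A $\K^*$-limit is universal if and only if each nonempty open set contains copies of all primes of $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A modular map is constant or injective on each prime substructure, which gives (1) and (3). For (2), collapse the fibers one at a time, and factor the collapse of a non-prime fiber through a proper modular image of that fiber. The resulting maps are modular because edges have two points.

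Necessity in (4) is clear. For sufficiency, we show by induction on $|A|$ that each $A\in\K^*$ embeds in each nonempty open set $O$. If $|A|\ge2$, its smallest modular image with at least two points is a prime $P\in\K$. Embed $P$ in $O$, choose disjoint cells of one level around its points and inside $O$, and embed the fibers of $A\to P$ in these cells. Now any modular $B\to G(n)$ is lifted by embedding each fiber in its cell.
\end{proof}

By (2), after inserting levels, every $\K^*$-limit without isolated points is presented by prime steps. This changes neither the structure, nor the topology, nor universality.

The next lemma holds in all arities. It is the usual category argument, as in \cite[Lemma 3.8]{HGK} and \cite[Section 5]{DW}.

\begin{lemma}\label{lem.Baire}
Let $G$ be a universal $\K$-limit, $Y$ a $\K$-limit, and $c$ a finite Baire-measurable coloring of the copies of $H$ in $G$. There is a continuous embedding $\psi:Y\to G$ such that, for each copy $H'$ of $H$ in $Y$, the color $c(\psi(H'))$ depends only on $H'\res m$, where $m$ is the first level separating $H'$.
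\end{lemma}

\begin{proof}
The copies of $H$, listed increasingly, form an open subset of $G^{|H|}$. Choose dense open sets $W_0\supseteq W_1\supseteq\cdots$ of copies, and open sets $O_i$ with dense union, such that $c=i$ on $O_i\cap\bigcap_mW_m$.

We build embeddings $\psi_m:Y(m)\to G(n_m)$, with $n_m$ increasing, which commute with the projections. Given $\psi_{m-1}$, apply universality to the map $Y(m)\to Y(m-1)\to G(n_{m-1})$ and project to a separating level. For $m=0$ start with any map. Then raise the level finitely many times so that, for each copy $A$ of $H$ in $Y(m)$, the product of the cells $\psi_m(a)$, $a\in A$, lies in $W_m$ and in a single $O_i$. The limit of the $\psi_m$ is the required map.
\end{proof}

\section{A partition theorem for towers}

Theorem \ref{thm.B}(2) requires levels that carry extra data, so we work abstractly. In the other applications, states are the members of a class and steps are the modular maps between them.

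\begin{definition}
A \emph{step system} consists of \emph{states} and \emph{steps}. States are finite linearly ordered relational structures, and their class is closed under isomorphisms and substructures. A step \emph{over} $V$ is a weakly increasing map $p:B\to V$ between states, possibly equipped with finitely many partial functions from tuples of $B$ to $V$. We often denote it by $B$.

A \emph{substep} is the restriction to sets $D\subseteq B$ and $Z\subseteq V$, where $Z$ contains $p(D)$ and the values of the partial functions on tuples from $D$. An \emph{identity step} is an isomorphism with empty partial functions. An embedding of steps is \emph{over} $V$ if it is the inclusion on the base.

We require that the steps include the identity steps and be closed under isomorphisms and substeps, that a step over a substructure of $V$ also be a step over $V$, and that there be countably many steps over $V$ up to isomorphism. We also require:
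\begin{enumerate}
\item[(J)] Any two steps over $V$ embed over $V$ in a third.
\end{enumerate}
\end{definition}

A \emph{tower} $\bT$ is a sequence of steps $\bT(n+1)\to\bT(n)$. A \emph{position} is a subset $V$ of a specified level $\bT(n)$. A \emph{passive extension} of $V$ is a lifting $\sigma:V\to\bT(m)$, $m\ge n$, through a sequence of identity substeps. A \emph{realization} of a step $B\to V$ is a pair $(\sigma,e)$, where $\sigma:V\to\bT(m)$ is a passive extension, $e:B\to\bT(m+1)$, and the two maps form an isomorphism onto a substep. Realizations restrict to substeps. The realizations of the identity step on $V$ are just the passive extensions of $V$ to higher levels.

Call $\bT$ \emph{rich} if its maps are onto and every step over a level has a realization.

\begin{lemma}\label{lem.rich}
Every state is the bottom level of a rich tower.
\end{lemma}

\begin{proof}
Use (J) to include in $\bT(n+1)$ a copy of the identity step on $\bT(n)$. These copies give passive extensions $\bT(m)\to\bT(n)$ for $m\le n$. Include also, for each $m\le n$, the first $n$ steps in an enumeration of the steps over $\bT(m)$, transported along this extension.
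\end{proof}

So if the modular maps in a class $\K$ satisfy (J), then $\K$ has a universal limit, namely the limit of a rich tower over one point.

Fix an isomorphism-closed class $\B$ of steps containing the identity steps. Fix also an isomorphism-invariant function $d$ from steps to $\{0,1,\dots,\infty\}$ which equals $1$ on identity steps. Our Ramsey hypothesis concerns a single step.
\begin{enumerate}
\item[(R)] For every state $V$, all $B_1,\dots,B_q\in\B$ over substructures of $V$, and every $r$, there is a step $C$ over $V$ with the following property. For every $r$-coloring of the substeps of $C$, the $B_i$ embed in $C$ over $V$ so that, for each step $D$ over a set $Z\subseteq V$, the copies of $D$ over $Z$ in the images have at most $d(D)$ colors altogether.
\end{enumerate}

A \emph{trace} in a tower $\bS$ is a sequence $E_m\subseteq\bS(m)$, $m\le n$, such that each $E_{m+1}\to E_m$ is a substep. Its \emph{top} is $E_n$. If $n>0$, the last substep must not be an identity step. The \emph{pattern} of the trace is $E_0$ together with the list $D_1,\dots,D_k$ of isomorphism types of its non-identity steps.

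An \emph{embedding} of $\bS$ in a tower $\bT$ with $\bT(0)=\bS(0)$ is a sequence of maps $\varphi_m$, where $\varphi_0$ is the identity and $\varphi_{m+1}$ is the second component of a realization of $\bS(m+1)\to\bS(m)$ over $\varphi_m(\bS(m))$.

\begin{theorem}\label{thm.tower}
Assume \textup{(R)}. Let $\bS$ be a tower with steps in $\B$, let $\bT$ be a rich tower with $\bT(0)=\bS(0)$, and let $c$ be a finite coloring of the positions of $\bT$. Given finitely many patterns, there is an embedding $\varphi$ of $\bS$ in $\bT$ such that, for each of these patterns, the images of the tops of its traces have at most $\prod_jd(D_j)$ colors.
\end{theorem}

\begin{proof}
By (R), a pattern with some $d(D_j)=0$ has no traces in $\bS$. So we may assume that all the $d(D_j)$ are finite and positive.

\emph{Step 1. A compact set.} A \emph{system} $\U$ assigns an ultrafilter $\U_B$ on the realizations of $B$ to each $B\in\B$ over a position, taken up to isomorphism over that position. Write $\U_V$ for the ultrafilter of the identity step on $V$. If $f$ is a copy in $B$ of a step $D$ over $Z$, restriction sends $\U_B$ to an ultrafilter $\U_B^f$ on the realizations of $D$ over $Z$. Let $\Sigma$ be the set of systems such that, for every $D$ over a position $Z$, there are at most $d(D)$ different ultrafilters $\U_B^f$ as $B$ and $f$ vary. In such a system, $\U^f_B=\U_Z$ whenever $f$ is an identity substep over $Z$.

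The set $\Sigma$ is defined by conditions of the form ``two of these $d(D)+1$ ultrafilters are equal''. Each is closed in the compact space of all systems and involves steps over subsets of a single level. To show $\Sigma\ne\emptyset$, it therefore suffices to treat finitely many steps $B_1,\dots,B_q$ over subsets of one level $\bT(n)$.

Let $\gamma$ be a finite coloring of realizations. Apply (R) to $V=\bT(n)$ and realize $C$ in $\bT$. We obtain a tuple of realizations of $B_1,\dots,B_q$ such that, for all $D$ and $Z$, the coloring $\gamma$ takes at most $d(D)$ values on their restrictions to copies of $D$ over $Z$. As $\gamma$ varies, the sets of such tuples have the finite intersection property. Extend them to an ultrafilter and project it to the $q$ coordinates. The projections satisfy the conditions, since finitely many distinct ultrafilters are separated by a finite coloring.

\emph{Step 2. An idempotent.} If $B$ is over $V$ and $\sigma$ is a passive extension of $V$, let $\sigma B$ be $B$ transported to $\sigma V$. Composition with $\sigma$ turns realizations of $\sigma B$ into realizations of $B$. For $\U,\V\in\Sigma$ put
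\[
(\U\V)_B=\lim_{\sigma\to\U_V}\V_{\sigma B}\circ\sigma .
\]
Then $\U\V\in\Sigma$. Indeed, take $d(D)+1$ copies $f_i$ of $D$ over $Z\subseteq\bT(n)$, lying in steps $B_i$. All the limits involved may be taken along $\U_{\bT(n)}$, which restricts to $\U_V$ for each $V\subseteq\bT(n)$. For each $\sigma$, two of the ultrafilters $\V_{\sigma B_i}^{f_i}$ are equal. The same two are equal for almost all $\sigma$, and hence in the limit.

The product is associative, since both bracketings give the same iterated limit, and it is continuous in $\U$ for fixed $\V$. By the Ellis--Numakura lemma \cite[Chapter 2]{Tod}, there is $\U\in\Sigma$ with $\U\U=\U$.

\emph{Step 3. Limit colors.} Fix one of the patterns. Put $D_0=E_0$, and let $D_j$ also denote the domain of its $j$th step, so that this step is over a copy of $D_{j-1}$. We define finite colorings $c_j$ of the positions isomorphic to $D_j$, starting with $c_k=c$.

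Given $c_j$ and a position $Z\cong D_{j-1}$, regard $D_j$ as a step over $Z$. Let $L(Z)$ be the set of limits of $c_j(e(D_j))$ along the ultrafilters $\U_B^f$, where $f$ is a copy of $D_j$ over $Z$. Put
\[
c_{j-1}(Z)=\lim_{\sigma\to\U_Z}L(\sigma Z).
\]
This is a set of at most $d(D_j)$ values of $c_j$. Since $\U=\U\U$, each member of $L(Z)$ belongs to $L(\sigma Z)$ for almost all $\sigma$, and the double limit of $L$ equals its single limit. Hence
\begin{equation}\label{eq.limit}
L(Z)\subseteq c_{j-1}(Z),\qquad
c_{j-1}(\sigma Z)=c_{j-1}(Z)\ \text{ for $\U_Z$-almost all }\sigma .
\end{equation}

\emph{Step 4. The embedding.} Given $\varphi_m$, regard $\bS(m+1)$ as a step $B$ over $\varphi_m(\bS(m))$. Choose its realization so that the following hold for each of the patterns and each substep $E'\to E$ of $\bS(m+1)\to\bS(m)$:
\begin{enumerate}
\item[(a)] if the substep is isomorphic to $D_j$, then $c_j(\varphi_{m+1}E')\in c_{j-1}(\varphi_mE)$;
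\item[(b)] if it is an identity step on a copy of $D_j$ with $j<k$, then $c_j(\varphi_{m+1}E')=c_j(\varphi_mE)$.
\end{enumerate}
These are finitely many conditions, and by \eqref{eq.limit} each holds for $\U_B$-almost all realizations. Along any trace with the given pattern we now obtain values $x_k\in x_{k-1}\in\dots\in x_0$. Here $x_k$ is the color of the image of the top, $x_0=c_0(E_0)$ is fixed, and $|x_{j-1}|\le d(D_j)$. The bound follows.
\end{proof}

\section{Finite big Ramsey degrees}

In our step systems each state has a distinguished substructure of \emph{points}, belonging to a class $\K$, and each step restricts to a modular map on the points.

\begin{proposition}\label{prop.upper}
Assume \textup{(R)}. Let $\bS$ be a tower with steps in $\B$ whose points present a universal $\K$-limit $G$. Let $\Pi$ be a finite set of patterns. Suppose that for each copy $H'$ of $H$ in $G$, first separated at level $n$, the set $H'\res n$ is the top of a trace with pattern in $\Pi$. Then $T(H,G)\le\sum_\Pi\prod_jd(D_j)$.
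\end{proposition}

\begin{proof}
Take a rich tower $\bT$ with $\bT(0)=\bS(0)$, and let $Y$ be the limit of its points. Given a Baire-measurable coloring $c$, take $\psi:Y\to G$ from Lemma \ref{lem.Baire}. If a copy $H'\subseteq Y$ is first separated at level $m$, give the position $H'\res m$ the color $c(\psi(H'))$. Color the other positions arbitrarily.

The embedding from Theorem \ref{thm.tower} induces a continuous embedding $\varphi:G\to Y$. If $H'\subseteq G$ is first separated at level $n$, then $\varphi(H')$ is first separated at the level containing $\varphi_n(\bS(n))$. So $\psi\varphi(G)$ is the required closed copy.
\end{proof}

When states consist of points only, the projections of $H'$ form a trace, and its pattern is the type of $H'$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm.A}]
The states are the members of $\K^*$ and the steps are the modular maps. For (J), place the two fibers over each $v\in V$ side by side, by substituting them into a two-element member of $\K$. The result is in $\K^*$ by Lemma \ref{lem.prime}(1). In particular, universal $\K^*$-limits exist.

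Let $\B$ consist of the identity steps and the prime steps. Put $d(D)=d_\K(A)$ if $D$ is onto and has a single nontrivial fiber $A$. Put $d(D)=\infty$ for all other non-identity steps. Since $G$ is presented by prime steps, all types in it are skew, and it remains to verify (R).

Let $P_1,\dots,P_q$ be the prime fibers of the given steps, and let $r'=r^{2^{|V|}}$. Apply the definition of $d_\K$ successively to the finitely many $A$ that embed in some $P_i$, using the output primes of one application as the input of the next. We obtain primes that witness all these $d_\K(A)$ simultaneously for $r'$ colors. Choose $Q\in\K^*$ containing all of them.

Every $s$-coloring of the points of the $s$-fold lexicographic power of $Q$ is constant on a copy of $Q$, and this power is in $\K^*$. The usual product argument therefore gives $M_v\in\K^*$, $v\in V$, such that every $r'$-coloring of $\prod_vM_v$ is constant on a product of copies of $Q$. Let $C\to V$ be the modular map with fibers $M_v$.

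Suppose the substeps of $C$ are $r$-colored. Color $y\in\prod_vM_v$ by the list of colors of the identity substeps $\{y_v:v\in Z\}\to Z$, for $Z\subseteq V$. Take a monochromatic product $\prod_vQ'_v$ of copies of $Q$, and fix a point $y$ in it. For each $v$, color a copy $A'$ of $A$ in $Q'_v$ by the list of colors of the substeps
\[
A'\cup\{y_u:u\in Z\setminus\{v\}\}\to Z,\qquad v\in Z\subseteq V .
\]
Embed $P_1,\dots,P_q$ in $Q'_v$ so that at most $d_\K(A)$ lists occur for each $A$. Finally, embed each given step by sending its prime fiber to the chosen copy over the same point, and its singleton fiber over $u$ to $y_u$. This proves (R).
\end{proof}

For Theorem \ref{thm.B} we use the following form of a classical result. A subset of a relational structure is \emph{irreducible} if any two of its elements lie in a common tuple, within the subset, of a relation other than the order.

\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl \cite{NR77,NR89}]\label{thm.NR}
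For finite linearly ordered relational structures $D,B$ and any $r$, there is a finite linearly ordered $C$ such that $C\to(B)^D_{r,1}$ and every irreducible subset of $C$ embeds in $B$.
\end{theorem}

The \emph{code} of a step $B\to V$ is the ordered structure obtained from $B$ as follows. Delete the transversal edges, name each fiber by a unary predicate, and record each partial function by one relation for each of its values. The step can be recovered from its code and $V$.

Call a step system \emph{local} if it has the following property. Let $C$ be a finite ordered structure in the language of codes over $V$, whose fibers are intervals arranged in the order of $V$. If each irreducible subset of $C$ embeds in the code of some step over $V$, then $C$ is the code of a step over $V$.

\begin{lemma}\label{lem.local}
Locality implies \textup{(J)}, and also \textup{(R)} with $\B$ the class of all steps and $d=1$.
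\end{lemma}

\begin{proof}
The disjoint union of codes, ordered fiber by fiber, is a code by locality. This gives (J), so in (R) we may assume there is a single step $B$. Apply Theorem \ref{thm.NR} to its code, successively for each substructure $D$, with $r^{2^{|V|}}$ colors to allow for the choices of the base $Z$.

Reorder the resulting structure $C$ first by fibers and then by the old order. Irreducible subsets and copies of the code of $B$ keep their order. So $C$ is now the code of a step, and this step witnesses (R).
\end{proof}

\begin{lemma}\label{lem.exist}
If all members of $\F$ are $3$-irreducible, then the modular maps in $\Forb(\F)$ satisfy \textup{(J)}. Hence universal limits exist.
\end{lemma}

\begin{proof}
Take the disjoint union of the two codes, ordered fiber by fiber, and restore the transversal edges. A transversal copy of $F\in\F$ would project to a copy in $V$. Any other copy has two points $x,y$ in one fiber. Each further point lies with $x$ and $y$ in a non-transversal edge, so the whole copy lies in one of the two given structures.
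\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm.B}\textup{(1)}]
By Lemma \ref{lem.local} and Proposition \ref{prop.upper}, it suffices to check that the modular maps in $\K$ form a local system. Let $C$ be as in the definition of locality, and restore its transversal edges. A transversal copy of $F\in\F$ would project to $V$. Any other copy has two points $x,y$ in one fiber, and any two of its points lie with $x$ and $y$ in a non-transversal edge. The copy is thus irreducible in the code and occurs in a step, which is impossible.
\end{proof}

For tetrahedron-free hypergraphs this argument breaks down. Suppose $x,y$ lie in one fiber and $\{x,y,u\}$ is an edge. Then $\{x,y,v\}$ cannot be an edge if $\{x,u,v\}$ is a transversal edge. We therefore add to the base a \emph{label} recording the fibers in which such points $u$ may occur.

For the rest of this section, let $\F$ be as in Theorem \ref{thm.B}(2). Let $\mathcal G$ be the finite set of substructures of members of $\F$ with at least three points. Every triple in a member of $\mathcal G$ is an edge.

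\begin{definition}
A \emph{labeled state} consists of a finite structure of points, followed in the order by finitely many \emph{labels}. A label $N$ has a \emph{shape} $F_N\in\mathcal G$ and a set $U_a(N)$ of points for each $a\in F_N$. We also treat each $F\in\F$ as a \emph{permanent label} of shape $F$, with every $U_a$ the set of all points. Permanent labels are not elements of the state, and all maps fix them.

A \emph{violation} of $N$ is an embedding $g$ of $F_N$ in the points with $g(a)\in U_a(N)$ for all $a$. We require that no label, permanent or not, have a violation. In particular the points form a member of $\K$.
\end{definition}

Let $p:B\to V$ be a weakly increasing map of labeled states. Assume that it is modular on the points, sends labels to labels of the same shape, and satisfies $p(U_a(N))\subseteq U_a(p(N))$. A \emph{core} is a pair $(N,f)$, where $N$ is a label of $B$, possibly permanent, and $f$ embeds a nonempty set $I\subseteq F_N$ in the points, such that:
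\begin{enumerate}
\item $f(a)\in U_a(N)$ for $a\in I$, and $|F_N\setminus I|\ge2$;
\item each nonempty fiber of $pf$ has at least two points;
\item these fibers and the singletons of $F_N\setminus I$ are the fibers of a modular map on $F_N$.
\end{enumerate}
Let $F_{N,f}\in\mathcal G$ be the substructure formed by the least points of the fibers in (3). A point $b$ \emph{completes} the core at $a\in F_N\setminus I$ if $b\in U_a(N)$, $p(b)\notin pf(I)$, and $f\cup\{(a,b)\}$ is an embedding. For $a\in F_{N,f}$ put
\[
W_a(N,f)=\begin{cases}\{pf(a)\}&\text{if }a\in I,\\
\{p(b): b\text{ completes }(N,f)\text{ at }a\}&\text{if }a\notin I.\end{cases}
\]

\begin{claim}\label{claim.W}
The label over $V$ with shape $F_{N,f}$ and sets $W_a(N,f)$ has no violation.
\end{claim}

\begin{proof}
Suppose $g$ is a violation. For each $a\notin I$ choose $b_a$ completing the core at $a$, with $p(b_a)=g(a)$. Extend $f$ by $a\mapsto b_a$. The extension is an embedding on every set with at most one point outside $I$.

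Any other set of size at most three has at most one point in $I$. It is therefore transversal for the map in (3), and its image is transversal for $p$. So its order and edges are preserved, because $g$ is an embedding. As all arities are at most three, the extension is a violation of $N$ in $B$, a contradiction.
\end{proof}

A \emph{labeled step} is a map $p$ as above with a partial function $\lambda$ on its cores, defined at least on each core that some point completes. We require $\lambda(N,f)$ to be a non-permanent label of $V$ of shape $F_{N,f}$, with $W_a(N,f)\subseteq U_a(\lambda(N,f))$ for all $a$. Formally, $\lambda$ consists of one partial function on tuples for each $I$ and each shape or permanent label. Codes retain the relations $b\in U_a(N)$. Labeled steps are closed under substeps and enlargement of the base, and an injective map has no cores.

\begin{lemma}\label{lem.labeled}
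The labeled steps form a local step system.
\end{lemma}

\begin{proof}
Let $C$ be as in the definition of locality, and restore its transversal edges. The conditions on $p$ and on each recorded value of $\lambda$, apart from those involving completions, concern irreducible sets. So they hold in $C$.

We make one observation. Suppose that $g$ embeds at least three points of $F_N$ in $C$, with $g(a)\in U_a(N)$, and that at most one point of its range $J$ is alone in its fiber within $J$. Then $J$, together with $N$ if $N$ is not permanent, is irreducible. Indeed, $N$ is related to every point of $J$. Any two points of $J$ lie in a non-transversal triple of $J$, and this triple is an edge.

The observation applies to a core with one completing point. Hence $\lambda$ is defined on that core and has the required property.

It remains to exclude a violation $g$ of a label $N$. If its range is transversal, then $pg$ is a violation of $p(N)$. Otherwise let $I$ be the union of the nontrivial fibers of $pg$. If $|F_N\setminus I|\le1$, the observation places the violation inside a step, which is impossible. If $|F_N\setminus I|\ge2$, then $(N,g\res I)$ is a core, completed by each $g(a)$ with $a\notin I$. The restriction of $pg$ to $F_{N,g\res I}$ is then a violation of $\lambda(N,g\res I)$ in $V$, again impossible.
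\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}\textup{(2)}]
Let $\bS(m)$ have the points $G(m)$, and as labels all pairs $(F,(U_a)_{a\in F})$ with $F\in\mathcal G$ that have no violation in $G(m)$. Project a label by projecting its sets. The projection has no violation, since one would lift by modularity. Order the labels, level by level, so that the projections are weakly increasing. Let $\lambda(N,f)$ be the label of Claim \ref{claim.W}. Then $\bS$ is a tower of labeled steps.

Let $H'$ be a copy of $H$, first separated at level $n$. Put $E_n=H'\res n$. For $m<n$, let $E_m$ consist of the projection of $E_{m+1}$ and the values of $\lambda$ on the cores of $E_{m+1}$. This is a trace, and the points of $E_m$ are $H'\res m$.

Cores occur only at the at most $|H|-1$ steps where $H'$ splits. Their number is bounded in terms of $|E_{m+1}|$ and $\F$. Hence $|E_m|$ is bounded in terms of $|H|$ and $\F$. Going down, every other non-identity step either merges two labels or adds an instance of a relation $b\in U_a(N)$. Between consecutive splittings this can happen only a bounded number of times. So only finitely many patterns occur. Now apply Lemmas \ref{lem.labeled} and \ref{lem.local} and Proposition \ref{prop.upper}.
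\end{proof}

\section{Exact big Ramsey degrees}

We now prove the matching lower bounds. The colorings used are continuous.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm.A}]
Present $G$ by prime steps. For each of the finitely many $A$ occurring as fibers in skew types of $H$, fix an integer $0\le t_A\le d_\K(A)$. By the definition of $d_\K$ and compactness, there is a finite coloring $\chi_A$ of the copies of $A$ in all primes of $\K$ with the following property: whenever every prime of $\K$ is embedded in some prime of $\K$, at least $t_A$ colors appear in the images.

A copy of $A$ in $G$ that splits at once projects into the prime fiber of one step, and so receives a color from $\chi_A$. Likewise, each fiber $A_j(\tau)$ of a copy of $H$ of type $\tau$ receives a color. Color the copy of $H$ by $\tau$ and the list of these colors.

Let $G'$ be a closed copy of $G$ in $G$. For a nonempty relatively open $O\subseteq G'$, let $S_A(O)$ be the set of colors of the copies of $A$ in $O$ that split at once. The set $O$ contains all primes of $\K$, and they split at once. Therefore $|S_A(O)|\ge t_A$. Shrink $O$ until $S_A(O')=S_A(O)$ for all the $A$ and all nonempty open $O'\subseteq O$.

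Fix a skew type $\tau$ and a color in $S_{A_j(\tau)}(O)$ for each $j$. We build copies of $H_0,H_1,\dots$ in $O$ with the prescribed types and colors. Given the copy of $H_{j-1}$, let $z$ be the point that splits next, and take its cell at a level separating the copy. Replace $z$ by a copy of $A_j(\tau)$ that lies in $O$ and in this cell, splits at once, and has the prescribed color. Since edges have two points, the result is a copy of $H_j$. The earlier splittings and colors are unchanged.

Hence at least $\sum_\tau\prod_jt_{A_j(\tau)}$ colors appear in $G'$. Taking the supremum over the $t_A$ completes the proof.
\end{proof}

\begin{corollary}\label{cor.Ramsey}
Let $\K$ be a binary class with the joint embedding property. Then $d_\K(A)\le t_\K(A)$ for $A\in\K$, with equality if every member of $\K$ embeds in a prime of $\K$. If $\K$ is a Ramsey class and $G$ is a universal $\K^*$-limit, then $T(H,G)$ is the number of skew types of $H$ all of whose fibers embed in primes of $\K$.
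\end{corollary}

\begin{proof}
Given primes $P_i$ and $r$, choose $B\in\K$ containing all $P_i$, and $C\in\K$ with $C\to(B)^A_{r,t_\K(A)}$. Factor the map from $C$ to a point into prime steps, and let the $Q_j$ be their prime fibers. A coloring on the $Q_j$ induces a coloring of those copies of $A$ in $C$ that split at once; extend it arbitrarily. In a copy of $B$ with at most $t_\K(A)$ colors, each $P_i$ splits at once and projects into some $Q_j$ with the same colors. Thus $d_\K(A)\le t_\K(A)$.

Conversely, if $B$ embeds in a prime $P\in\K$, take the primes $Q_j$ given by the definition of $d_\K(A)$ for $P$ and $r$. Any $C\in\K$ containing all of them satisfies $C\to(B)^A_{r,d_\K(A)}$. The last assertion follows from Theorem \ref{thm.A}, since for a Ramsey class each $d_\K(A)$ is $0$ or $1$.
\end{proof}

\begin{example}
For linear orders the only prime has two points, and we recover Blass' value $(n-1)!$. Convexly ordered equivalence relations form a Ramsey class whose primes also have two points. Three equivalent points have three skew types, but their degree is $2$. So in general not all types persist. The definition of type in \cite{DW} also allows two splitting nodes of equal length. In binary signatures such types can always be avoided, and they are not counted in Theorem \ref{thm.A}.
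\end{example}

In higher arity, simultaneous splittings do persist.

\begin{proof}[Proof of the equality in Theorem \ref{thm.B}\textup{(1)}]
Let $R$ be a symbol of arity $k\ge3$, where all members of $\F$ have more than $k$ points. Color the copies of $H$ by their types. Fix a continuous embedding $e:G\to G$ and a type $H_m\to\dots\to H_0$ of $H$. We show by induction on $j$ that there is a copy $Z$ of $H_j$ in $G$ such that $e(Z)$ has type $H_j\to\dots\to H_0$. The case $j=0$ is trivial.

Given $Z$ with $j<m$, call two distinct points of $H_{j+1}$ \emph{twins} if they have the same image in $H_j$. For each ordered pair of twin pairs $(\{x,y\},\{x',y'\})$, add $k-2$ fresh points of $G$ to $Z$. Call the resulting set $V$.

Define a modular map $B\to V$ as follows. Over $Z$ put $H_{j+1}$. For each ordered pair as above, put two new points $a,a'$ over one of its fresh points, and one new point over each of the others; these last form a set $W$ of size $k-3$. The transversal edges come from $V$. The only non-transversal edges outside $H_{j+1}$ are the $R$-edges
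\[
\{x,y,a\}\cup W\qquad\text{and}\qquad\{a,a',x'\}\cup W .
\]

We check that $B\in\K$. A copy of $F\in\F$ can neither be transversal nor lie in $H_{j+1}$. So it has two points $u,u'$ in one fiber and a new point $w$. By $4$-irreducibility, each of its points lies in an edge with $u,u',w$. At most one edge contains $u,u',w$, and it has $k$ points. Thus $|F|\le k$, a contradiction.

Now consider a modular map on $B$ whose fibers refine those of $B\to V$, and suppose it separates $x$ from $y$. Then it separates $a$ from $a'$, because $\{x,y,a\}\cup W$ is an $R$-edge and $\{x,y,a'\}\cup W$ is not. It then separates $x'$ from $y'$, because $\{a,a',x'\}\cup W$ is an $R$-edge and $\{a,a',y'\}\cup W$ is not. So it separates all twin pairs or none.

Choose a level $\ell$ separating $e(V)$. Choose a level $n$ separating $V$ such that $e$ maps the level-$n$ cell of each $v\in V$ into the level-$\ell$ cell of $e(v)$. By universality, embed $B$ in $G$ over $V\res n$. The projections of $e(B)$ to the levels from $\ell$ on are modular maps of the kind just considered. Hence all twin pairs in $e(H_{j+1})$ are first separated at the same level, which is above $\ell$. Up to level $\ell$, its projections are those of $e(Z)$. This completes the induction.
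\end{proof}

\begin{example}
Let $k\ge3$, and let $G$ be a universal limit of ordered $k$-uniform hypergraphs. Every partition of a complete hypergraph into intervals is modular. So the degree of the complete hypergraph on $h$ points is the number of ordered partitions of a set of size $h-1$. For $h=2,3,4,5$ the values are $1,3,13,75$.
\end{example}

\section{Infinite big Ramsey degrees}

In both examples we define an integer-valued Borel coloring $\nu$ that takes all large values on every closed copy. Reducing $\nu$ modulo $r$ shows that the degree is at least $r$, for every $r$.

\begin{proof}[Proof of Theorem \ref{thm.C}\textup{(1)}]
The signature has a ternary symbol $E$ and quaternary symbols $R_0,R_1,S$. When two points $z,z'$ are fixed, write $R_i(u,v)$ for $\{z,z',u,v\}\in R_i$, and similarly for $S$. Let $\F_1$ consist of the structures on six points $z<z'<u<v<u'<v'$ in which:
\begin{enumerate}
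\item every triple not containing both $z$ and $z'$ is an $E$-edge;
\item for some $i$, both $R_i(u,v)$ and $R_i(u',v')$ hold;
\item exactly one of $S(u,u')$ and $S(v,v')$ holds.
\end{enumerate}
These structures are $3$-irreducible, so universal limits exist by Lemma \ref{lem.exist}. Let $G$ be one.

Let $V$ have five points, with all triples as $E$-edges and no other edges. For $n\ge2$, let $B_n\to V$ be the modular map with fibers, in this order,
\[
\{z<z'\},\quad\{u_j\},\quad\{v_j\},\quad\{u'_j\},\quad\{v'_j\}\qquad(j\in\mathbb Z/n),
\]
whose non-transversal edges are exactly
\[
R_0(u_j,v_j),\ R_0(u'_j,v'_j),\ R_1(u_{j+1},v_j),\ R_1(u'_{j+1},v'_j),\ S(u_j,u'_j),\ S(v_j,v'_j).
\]
Then $B_n\in\Forb(\F_1)$. Indeed, a sextuple satisfying (2) consists of $z,z'$ and one point from each other fiber, and the two $S$-relations then agree. Let $H$ be the substructure on $z,z',u_0,v_0,u'_0,v'_0$. It does not depend on $n$.

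Take a copy $z<z'<u<v<u'<v'$ of $H$ in $G$, and let $\ell$ be the first level separating $\{z,u,v,u',v'\}$. A \emph{closed walk} of length $m\ge1$ is a sequence $u=x_0,y_0,x_1,\dots,y_{m-1},x_m=u$ satisfying $R_0(x_j,y_j)$ and $R_1(x_{j+1},y_j)$, with the $x_j$ in the level-$\ell$ cell of $u$ and the $y_j$ in that of $v$. Let $\nu$ be the least length of a closed walk, or $0$ if there is none. Having a closed walk of length $m$ is an open condition, so $\nu$ is Borel.

Let $e:G\to G$ be a continuous embedding. Embed $V$ in $G$, and let $\ell$ be the first level separating $e(V)$. By continuity and universality, we can embed $B_n$ in $e(G)$ with its five fibers in the five level-$\ell$ cells of $e(V)$. Consider its copy of $H$, which has a closed walk of length $n$.

Every triple transversal to these five cells is an $E$-edge. So for any closed walk of length $m$, the forbidden structures give
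\[
S(x_j,u'_j)\ \Longrightarrow\ S(y_j,v'_j)\ \Longrightarrow\ S(x_{j+1},u'_{j+1}).
\]
Starting from $S(u_0,u'_0)$ we obtain $S(u_0,u'_m)$, so $n$ divides $m$. Hence $\nu=n$ on this copy, and $\nu$ takes every value $n\ge2$ on $e(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}\textup{(2)}]
The signature has a binary symbol $E$ and a ternary symbol $R$. Let $\F_2$ consist of the structures on four points $w<y<z<x$ in which $\{w,z,x\}$ is an $R$-edge and $\{w,y\}$, $\{y,z\}$, $\{y,x\}$ are $E$-edges. They are $2$-irreducible.

Let $X=\{a_0<a_1<\dots<x\}$ have all pairs as $E$-edges, and the sets $\{a_i,a_{i+1},u\}$ with $u>a_{i+1}$ as $R$-edges. The two smallest points of an $R$-edge are consecutive, so $X$ omits $\F_2$. It is the limit of the structures $\{a_0,\dots,a_{n-1},x\}$ under the modular maps sending the last $a_i$ to $x$.

Let $Y$ be any $\Forb(\F_2)$-limit, and let $\Delta(u,v)$ be the first level separating $u$ and $v$. For an $E$-edge $u<v$, let $\nu(u,v)$ be the number of $n<\Delta(u,v)$ for which there is $y<v$ with $\Delta(y,v)=n$ and $\{y,v\}\in E$. This coloring is continuous.

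Consider any closed copy of $X$ in $Y$, and put $n_i=\Delta(a_i,x)$. This sequence is nondecreasing, and it is unbounded since $a_i\to x$. Suppose that $n_i<n<n_{i+1}$, and that some $y<x$ has $\Delta(y,x)=n$ and $\{y,x\}\in E$. Then $a_i<y<a_{i+1}$. Since $y\res n_i=x\res n_i$, the pair $\{a_i,y\}$ is an $E$-edge. Since $a_{i+1}\res n=x\res n$, so is $\{y,a_{i+1}\}$. Thus $a_i,y,a_{i+1},x$ form a member of $\F_2$, a contradiction.

On the other hand, the level $n_i$ itself is witnessed by $y=a_i$. So $\nu(a_{i+1},x)-\nu(a_i,x)$ equals $1$ if $n_i<n_{i+1}$, and $0$ otherwise. Therefore $\nu$ takes all large values on every closed copy of $X$. If $Y$ contains a closed copy of $X$, the same is true on every closed copy of $Y$.
\end{proof}

\begin{remark}
Theorem \ref{thm.C}(2) shows that no limit containing closed copies of all $\Forb(\F_2)$-limits has finite degrees; we make no claim about the existence of such a limit. In the setting of Theorem \ref{thm.B}(2) we have proved finiteness only. The exact degrees remain open there, already for tetrahedron-free hypergraphs.
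\end{remark}

\begin{thebibliography}{99}

\bibitem{BCHKV} M. Balko, D. Chodounsk\'y, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, L. Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs are finite}, Combinatorica 42 (2022), arXiv:2008.00268.

\bibitem{Bl} A. Blass, \emph{A partition theorem for perfect sets}, Proc. Amer. Math. Soc. 82 (1981), 271--277.

\bibitem{BCR} S. Braunfeld, D. Chodounsk\'y, N. de Rancourt, J. Hubi\v{c}ka, J. Kawach, M. Kone\v{c}n\'y, \emph{Big Ramsey degrees and infinite languages}, arXiv:2301.13116.

\bibitem{CDP} R. Coulson, N. Dobrinen, R. Patel, \emph{Fra\"{\i}ss\'e classes with simply characterized big Ramsey degrees}, arXiv:2010.02034.

\bibitem{Dev} D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, PhD thesis, Dartmouth College, 1979.

\bibitem{DW} N. Dobrinen, K. Wang, \emph{Big Ramsey degrees in universal inverse limit structures}, arXiv:2012.08736.

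\bibitem{Gal} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{Hu} Y. Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{HGK} S. Huber, S. Geschke, M. Kojman, \emph{Partitioning subgraphs of profinite ordered graphs}, Combinatorica 39 (2019), 659--678.

\bibitem{HN} J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, \emph{All those Ramsey classes}, Adv. Math. 356 (2019), 106791.

\bibitem{LSV} C. Laflamme, N. Sauer, V. Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica 26 (2006), 183--205.

\bibitem{Mas} D. Ma\v{s}ulovi\'c, \emph{Big Ramsey combinatorics of the Cantor set and a simple proof of Blass' perfect set theorem}, arXiv:2602.18836.

\bibitem{NR77} J. Ne\v{s}et\v{r}il, V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977), 289--312.

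\bibitem{NR89} J. Ne\v{s}et\v{r}il, V. R\"odl, \emph{The partite construction and Ramsey set systems}, Discrete Math. 75 (1989), 327--334.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Zh} Y. Y. Zheng, \emph{A collection of topological Ramsey spaces of trees and their application to profinite graph theory}, Arch. Math. Logic 57 (2018), 939--952.

\bibitem{Zu} A. Zucker, \emph{On big Ramsey degrees for binary free amalgamation classes}, Adv. Math. 408 (2022), arXiv:2004.13162.

\end{thebibliography}

\end{document}
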